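\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The postage stamp problem, by splicing two paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite set of integers. We give a short proof of Granville and Shakan's description of the sumsets $NA$, with the sharp bound on $N$, by counting the residues visited by two paths modulo $\max A-\min A$. We also give a short proof of their description of $NA$ in higher dimensions.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite set of integers with $\min A=0$, $\max A=b$ and $\gcd A=1$. For $N\geq 1$, write $NA$ for the set of sums of $N$ elements of $A$, repetitions allowed. As $0\in A$, these are the amounts of postage that can be paid with at most $N$ stamps whose values lie in $A$. Put
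\[
\mathcal P(A):=\bigcup_{N\geq 1}NA \quad\text{and}\quad \mathcal E(A):=\mathbb Z_{\geq 0}\setminus \mathcal P(A).
\]
If $n=a_1+\cdots+a_N$ then $bN-n=(b-a_1)+\cdots+(b-a_N)$, so every $n\in NA$ satisfies
\begin{equation}\label{nec}
n\in \mathcal P(A)\quad\text{and}\quad bN-n\in \mathcal P(b-A),
\end{equation}
where $b-A:=\{b-a: a\in A\}$. How large must $N$ be for the converse to hold?

\begin{thm}\label{Thm1}
Let $A$ be as above and let $N\geq 1$. If $N\geq b-2$ then every integer $n$ satisfying \eqref{nec} belongs to $NA$. That is,
\begin{equation}\label{structure}
NA=\{0,\ldots,bN\}\setminus\big(\mathcal E(A)\cup (bN-\mathcal E(b-A))\big).
\end{equation}
\end{thm}

This contains the theorem of Granville and Shakan \cite[Theorem 1]{GS}, which gives \eqref{structure} for $N\geq 2\lfloor b/2\rfloor$. Their example $A=\{0,1,b-1,b\}$ with $b\geq 4$, in which $b-2\notin (b-3)A$, shows that $b-2$ cannot be lowered. One further observation gives the refinement that they conjectured, and that Granville and Walker \cite{GW} proved.

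\begin{thm}\label{Thm2}
The equality \eqref{structure} holds whenever $N\geq b+2-\#A$.
\end{thm}

The first result of this kind is due to Nathanson \cite{Nath}, whose bound was improved in \cite{WCC}. The proof in \cite{GS} uses Kneser's theorem and the Savchev--Chen structure theorem, and the proof in \cite{GW} uses Kneser's theorem. Lev \cite{Lev} later found a short deduction of Theorem \ref{Thm2} from an addition theorem of Olson and his own earlier theorem on blocks of consecutive integers in sumsets. All three arguments need a separate treatment of the case $\#A=3$. The proof below quotes no theorem, needs no estimate for the size of a sumset, and handles all $A$, $N$ and $n$ together.

Several of its ingredients are borrowed. Deleting subsums that vanish mod $b$, and then adding copies of $b$, is the starting point of \cite{GS}. The shortcut in Lemma \ref{short}, needed only for Theorem \ref{Thm2}, appears in \cite[Section 3]{GW}. The closest precedent for the main step is Nitsche's combinatorial proof \cite{Nit} of the regularity bound for monomial curves, a bound which also implies Theorem \ref{Thm2}.\footnote{See \cite{HT} for this connection, and for a threshold in terms of the two largest gaps in $A$, deduced from a theorem of L'vovsky. We do not recover that threshold.} Nitsche counts the classes of the partial sums of two representations, and joins the two at a common class. He then has to analyse how the common classes interlace. Our contribution is an extremal choice of one of the representations, after which only a single meeting point matters.

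There is an analogue in higher dimensions. For a finite set $A\subset\mathbb Z^d$ containing $0$, let $H(A)$ be its convex hull, and let $C_A$ be the cone of its non-negative real linear combinations. Define $NA$ and $\mathcal P(A)$ as before, and put $\mathcal E(A):=(C_A\cap\mathbb Z^d)\setminus\mathcal P(A)$.

\begin{thm}\label{Thm3}
Let $A\subset \mathbb Z^d$ be a finite set which contains $0$ and generates $\mathbb Z^d$ as a group. For all sufficiently large $N$,
\begin{equation}\label{structured}
NA=(NH(A)\cap\mathbb Z^d)\setminus\bigg(\mathcal E(A)\cup\bigcup_{a\in A}(aN-\mathcal E(a-A))\bigg).
\end{equation}
\end{thm}

This is \cite[Theorem 2]{GS}. Our proof does without the covering by simplices and the decomposition into lattice cosets used there. Like the original, it gives no explicit threshold; for explicit thresholds see \cite{GSW,GSmW}. The further result in \cite{GS} on the shape of $\mathcal E(A)$ is neither used nor reproved here.

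Section \ref{paths} introduces paths mod $b$ and disposes of an easy case. In section \ref{splice} we prove Theorem \ref{Thm1} and then sharpen it to Theorem \ref{Thm2}. Section \ref{high}, which is independent of the others, proves Theorem \ref{Thm3}. First we illustrate the idea.

\subsection{Paying 44 cents}
Take $A=\{0,1,9,10\}$ and $n=44$. Four $1$ cent stamps are correct mod $10$ but pay too little, so we add $k=4$ stamps of value $10$. Six $9$ cent stamps are also correct mod $10$, but pay too much. Any such overpayment exceeds $10(k+1)$, so it must use at least $k+2$ stamps. Now the running totals mod $10$ of the two payments,
\[
0,1,2,3,4\qquad\text{and}\qquad 0,9,8,7,6,5,4,
\]
meet only at their ends. As there are only ten residues, $4+(k+2)\leq 10$, which explains why the exact payment uses at most $10-2$ stamps. In general two lists of running totals may meet many times, and we will splice them to reach a pair to which the same count applies.

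\section{Paying postage modulo $b$}\label{paths}

Fix $N\geq 1$ and an integer $n$ satisfying \eqref{nec}. For a finite, possibly empty, sequence $W=(a_1,\ldots,a_m)$ of elements of $A$, write
\[
|W|:=m,\qquad \sigma(W):=\sum_{i=1}^m a_i,\qquad \tau(W):=\sum_{i=1}^m(b-a_i).
\]
We say that $W$ \emph{visits} the residues $0,\ a_1,\ a_1+a_2,\ \ldots,\ a_1+\cdots+a_m$ mod $b$. We call $W$ a \emph{walk} if $\sigma(W)\equiv n\pmod b$, and a \emph{path} if in addition these $m+1$ residues are distinct. Thus all paths run from $0$ to $n$ mod $b$, and their terms lie strictly between $0$ and $b$. Juxtaposition of sequences denotes concatenation.

\begin{lemma}\label{exist}
There are paths $X$ and $Y$ with $\sigma(X)\leq n$ and $\tau(Y)\leq bN-n$.
\end{lemma}

\begin{proof}
By \eqref{nec} there is a sequence with $\sigma=n$ and another with $\tau=bN-n$. Both are walks, since $\sigma\equiv-\tau\pmod b$. Whenever a walk visits a residue twice, delete the terms between the two visits. This increases neither $\sigma$ nor $\tau$, and eventually leaves a path.
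\end{proof}

A walk $W$ with $\sigma(W)\leq n$ can be completed with copies of $b$, which expresses $n$ as a sum of
\begin{equation}\label{pad}
|W|+\frac{n-\sigma(W)}b=\frac{n+\tau(W)}b
\end{equation}
elements of $A$. In particular, if the path $Y$ of Lemma \ref{exist} has $\sigma(Y)\leq n$, then $n\in NA$.\footnote{If $A=\{0,a,b\}$ then every term of a path equals $a$, so there is only one path and $X=Y$. Hence \eqref{structure} holds for all $N\geq 1$ in this case, which is \cite[Theorem 4]{GS}.}

\section{Paying exactly, with at most $N$ stamps}\label{splice}

\subsection{The proof of Theorem \ref{Thm1}}\label{main}

Fix a path $Y$ with $\tau(Y)\leq bN-n$. As we have just seen, we may assume that $\sigma(Y)>n$. Among the paths $X$ with $\sigma(X)\leq n$, \emph{choose one whose common initial segment $C$ with $Y$ is as long as possible}. Write $n=\sigma(X)+kb$, where $k\geq 0$ is an integer. It suffices to show that $|X|+k\leq b-2$.

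The paths $X$ and $Y$ are different, and each visits $n$ mod $b$ only at its end, so both continue beyond $C$. Follow $Y$ beyond $C$ until it next arrives at a residue visited by $X$; this happens at the end of $Y$, if not before. That residue is not visited by $C$, since $Y$ is a path. We can therefore write
\[
X=CID\quad\text{and}\quad Y=CJE,
\]
where $I$ and $J$ are non-empty, $CI$ and $CJ$ end at the same residue, and $X$ avoids the $|J|-1$ residues that $Y$ visits strictly inside the segment $J$.
\begin{center}
\begin{tikzpicture}[>=stealth,thick]
\draw[->] (0,0) node[left]{$0$} -- node[below]{$C$} (2,0);
\draw[->] (2,0) -- node[below]{$I$} (5,0);
\draw[->] (5,0) -- node[below]{$D$} (7,0) node[right]{$n \bmod b$};
\draw[->] (2,0) to[bend left=55] node[above]{$J$} (5,0);
\end{tikzpicture}
\end{center}
Hence $Z:=CJD$ is a path. Together $X$ and $Z$ visit exactly $(|X|+1)+(|J|-1)$ residues, and so
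\begin{equation}\label{count}
|X|+|J|\leq b.
\end{equation}
Now $Z$ agrees with $Y$ for longer than $X$ does, so $\sigma(Z)>n$ by the choice of $X$. As $\sigma(Z)\equiv n\pmod b$ we have $\sigma(Z)\geq n+b$, and therefore
\begin{equation}\label{jump}
(k+1)b\leq \sigma(Z)-\sigma(X)=\sigma(J)-\sigma(I)<|J|\,b.
\end{equation}
Thus $k\leq |J|-2$, and \eqref{count} gives $|X|+k\leq b-2$. \qed

\subsection{The proof of Theorem \ref{Thm2}}

To improve \eqref{count} we make our paths avoid most of $A$. Call a path $(a_1,\ldots,a_m)$ \emph{reduced} if no sum $a_1+\cdots+a_i$ with $i\geq 2$ is congruent mod $b$ to an element of $A$.

\begin{lemma}\label{short}
The paths in Lemma \ref{exist} can be taken to be reduced.
\end{lemma}

\begin{proof}
Suppose that a path has $a_1+\cdots+a_i\equiv a\pmod b$ with $i\geq 2$ and $a\in A$. A path never returns to $0$, so $0<a<b$. Hence $a$ and $b-a$ are the least non-negative integers in their residue classes, which gives
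\[
a\leq a_1+\cdots+a_i\quad\text{and}\quad b-a\leq (b-a_1)+\cdots+(b-a_i).
\]
Replacing the first $i$ terms by the single term $a$ thus yields a shorter path, and increases neither $\sigma$ nor $\tau$. Repeat until the path is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Run the argument of section \ref{main} with $Y$ reduced, and with $X$ chosen among the reduced paths. Each residue that $Z$ visits after two or more steps is visited by $Y$ or by $X$ after two or more steps, because $I$ is non-empty. So $Z$ is reduced too, the choice of $X$ again gives \eqref{jump}, and $k\leq |J|-2$.

Of the $|X|+|J|$ residues visited by $X$ or $Z$, at most three belong to $A$ mod $b$, namely $0$ and the first terms of the two paths. There are $b+1-\#A$ residues outside $A$ mod $b$, so $|X|+|J|\leq b+4-\#A$. Hence $|X|+k\leq b+2-\#A\leq N$, and $n\in NA$.
\end{proof}

\section{Postage in higher dimensions}\label{high}

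The tools here are standard. We lift $A$ to $\mathbb Z^{d+1}$, as in \cite{CG}, and take integer parts of coefficients, as in the proof of Gordan's lemma. We then pass to a monotone subsequence, as in the usual proof of the Mann--Dickson lemma, which was applied to sumsets in \cite{NR} and \cite{GS}.

\begin{proof}[Proof of Theorem \ref{Thm3}]
If $x\in NH(A)$ and $a\in A$ then $aN-x\in C_{a-A}$. Also $\mathcal E(A)=-\mathcal E(-A)$ is the term $a=0$ of the union in \eqref{structured}. So the right side of \eqref{structured} is
\[
R_N:=\{x\in NH(A)\cap\mathbb Z^d:\ aN-x\in\mathcal P(a-A)\text{ for all }a\in A\},
\]
which plainly contains $NA$. Call $v=(x,N)$ \emph{bad} if $x\in R_N\setminus NA$. We must show that there are only finitely many bad points.

Put $\hat a:=(a,1)$, and let $S$ be the set of non-negative integer combinations of the $\hat a$ with $a\in A$, so that $(x,N)\in S$ if and only if $x\in NA$. Let $v=(x,N)$ be bad. For each $a\in A$ we can write $aN-x=\sum_{j=1}^M(a-a_j)$ with $a_j\in A$, and we may take $M\geq N$ by including terms $a_j=a$. Then $v+(M-N)\hat a=\sum_j\hat a_j$. Thus
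\begin{equation}\label{push}
\text{for each $a\in A$ there is an integer $t\geq 0$ with } v+t\hat a\in S.
\end{equation}
Moreover, since $x\in NH(A)$, the point $v$ is a non-negative real combination of the $\hat a$. Taking integer parts of the coefficients, we obtain
\[
v=r(v)+\sum_{a\in A}m_a(v)\,\hat a\quad\text{with each } m_a(v)\in\mathbb Z_{\geq 0},
\]
where $r(v)$ lies in the finite set $\mathbb Z^{d+1}\cap\sum_{a\in A}[0,1)\hat a$.

Suppose that $v_1,v_2,\ldots$ are distinct bad points. Every sequence of non-negative integers has a non-decreasing subsequence, so we may assume that $r(v_i)$ is constant and that $m_a(v_i)$ is non-decreasing in $i$ for each $a\in A$. As the $v_i$ are distinct, $m_c(v_i)\to\infty$ for some $c\in A$. By \eqref{push} there is a $t\geq 0$ with $v_1+t\hat c\in S$. Choose $i$ with $m_c(v_i)\geq m_c(v_1)+t$. Then $v_i-(v_1+t\hat c)\in S$, and so $v_i\in S$, which is impossible as $v_i$ is bad.
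\end{proof}

\end{document}
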